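\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\small

\title{\bf Tsirelson's theorem for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Tsirelson proved that every Gaussian Radon measure on a locally convex space is concentrated on countably many metrisable compact sets. We determine which convex measures, in the sense of Borell, have this property: they are exactly those for which the continuous linear functionals form a separable set under convergence in measure. For log-concave measures we also describe the remaining case. In particular, on a quasi-complete space every log-concave Radon measure is the convolution of one that has Tsirelson's property and one that has compact support. The proofs use the recent solution of the Kannan--Lov\'asz--Simonovits conjecture. They also extend the It\^o--Nisio oscillation theorem and Belyaev's dichotomy to log-concave processes.
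\end{abstract}

\section{Introduction}

This note concerns the question of how much of the theory of Gaussian measures in infinite dimensions follows from convexity alone. Borell \cite{Bor1} showed that the zero-one law for subspaces and the integrability of seminorms come from inequalities of Brunn--Minkowski type. A second group of results consists of Belyaev's dichotomy \cite{Bel}, the oscillation theorem of It\^o and Nisio \cite{IN}, and Tsirelson's theorem on Radon measures \cite{Ts}. Their proofs use specifically Gaussian tools, such as expansions in independent variables, and to the best of our knowledge they have not been extended to Borell's classes. Here we give a necessary and sufficient condition for Tsirelson's theorem to hold for a convex measure, and we prove the other two results for all log-concave processes.

We begin with the definitions. A probability measure $\nu$ on $\R^n$ is \emph{convex} if
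\begin{equation}\label{def:convex}
\nu\bigl((1-\lambda)A+\lambda B\bigr)\gr\min\{\nu(A),\nu(B)\}
\end{equation}
for all non-empty compact sets $A,B$ and all $\lambda\in(0,1)$. It is \emph{log-concave} if the minimum can be replaced by $\nu(A)^{1-\lambda}\nu(B)^{\lambda}$. Condition (\ref{def:convex}) defines the widest of Borell's classes, which contains heavy-tailed laws such as the Cauchy distributions. Let $E$ be a real Hausdorff locally convex space with dual $E^*$. A Radon probability measure $\mu$ on $E$ is called convex, or log-concave, if the law of $(f_1,\ldots,f_n)$ has that property for all $f_1,\ldots,f_n\in E^*$.

Suppose that $\mu$ is Gaussian. Sato and Okazaki \cite{SO} proved that $L_2(\mu)$ is separable. Tsirelson \cite{Ts} proved the stronger fact that $\mu$ is concentrated on a countable union of metrisable compact sets; see also Talagrand \cite{Ta} and \cite[Section 3.4]{Bog1}. This is the theorem that reduces Gaussian Radon measures on arbitrary spaces to measures on Souslin spaces. Our main result is the following.

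\begin{theorem}\label{th:main}
For a convex Radon probability measure $\mu$ on $E$ the following are equivalent:
\begin{itemize}
\item[\rm (i)] for every $\eps>0$ there is a metrisable compact set $K\subseteq E$ with $\mu(K)>1-\eps$;
\item[\rm (ii)] $\mu$ is concentrated on a Souslin linear subspace of $E$;
\item[\rm (iii)] $E^*$ is separable with respect to convergence in $\mu$-measure.
\end{itemize}
\end{theorem}

\begin{remark*}
The content of the theorem is the implication from (iii) to (i), which fails for general Radon measures. The natural measure on the split interval $S$ has the same measure algebra as Lebesgue measure, yet it vanishes on all metrisable compact subsets of $S$, since these are countable. It can be viewed as a Radon measure on $C(S)^*$ with the weak$^*$ topology.
\end{remark*}

Unlike in the Gaussian case, condition (iii) is not automatic. If $\Gamma$ is uncountable, the Radon product of Lebesgue measures on $[0,1]^{\Gamma}\subset\R^{\Gamma}$ is log-concave and does not satisfy it. Our second result says that, among log-concave measures, examples of this kind are the only obstruction. We write $H(\mu)$ for the closure in $L_2(\mu)$ of $\{f-\int f\,d\mu: f\in E^*\}$.

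\begin{theorem}\label{th:structure}
Let $\mu$ be a log-concave Radon probability measure on $E$.
\begin{itemize}
\item[\rm (a)] Either $\mu$ satisfies the conditions of Theorem \ref{th:main}, or $H(\mu)$ contains an uncountable independent family of non-zero bounded random variables. The two cases exclude each other.
\item[\rm (b)] If $E$ is quasi-complete, then $\mu=\mu_1*\mu_2$, where $\mu_1,\mu_2$ are log-concave Radon probability measures, $\mu_1$ satisfies the conditions of Theorem \ref{th:main}, and $\mu_2$ has compact support.
\end{itemize}
\end{theorem}

A non-zero centred Gaussian variable is unbounded, so part (a) contains the theorems of Sato--Okazaki and Tsirelson.

The one deep result that we use is the dimension-free Poincar\'e inequality conjectured by Kannan, Lov\'asz and Simonovits \cite{KLS}. It was recently proved by Bizeul, Klartag and Lehec \cite{BKL}, by Song and Zhang \cite{SZ} and by Balasubramanian and Kasiviswanathan \cite{BK}; a short proof is presented by E.~Milman \cite{Mi}. Since it holds with one constant for all finite-dimensional marginals, it can take the place of independence. The route from non-random oscillations to the regularity of sample paths is modelled on the Gaussian arguments of \cite{IN}, \cite{JK} and \cite{Ts}. Two further steps are needed, neither of which arises in the Gaussian case. First, oscillations of a convex process may be random. We overcome this by showing that the law of every convex sequence is equivalent to a projective image of a log-concave law (Proposition \ref{prop:projective}). Second, orthogonal subspaces of $H(\mu)$ need not be independent. We show that $H(\mu)$ is nevertheless an orthogonal sum of independent separable subspaces (Proposition \ref{prop:product}).

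Section 2 collects the facts that we quote and two consequences of the Poincar\'e inequality. Section 3 contains the proof of Theorem \ref{th:main}. In Section 4 we prove Theorem \ref{th:structure} and discuss sample paths.

\section{Background material}

\subsection{Notation and preliminaries}

Random variables on a probability space $(\Omega,P)$ are identified when they agree almost surely. A family of random variables is called convex, or log-concave, if all its finite-dimensional distributions are. We use the following facts from \cite{Bor1} and \cite{Bor2}.
\begin{itemize}
\item Both classes of measures are stable under affine maps, and weak limits of log-concave probability measures are log-concave.
\item A probability measure on $\R^m$ that is not carried by a hyperplane is log-concave if and only if it has a log-concave density.
\item Such a measure is convex if and only if it has a density $V^{-m}$ with $V:\R^m\to(0,\infty]$ convex.
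\end{itemize}
In particular, a log-concave family stays log-concave when we adjoin the constants, take the linear span and then take the closure in probability.

By a theorem of Fradelizi \cite{Fr}, a log-concave probability density $q$ on $\R^m$ with barycentre $z$ satisfies
\begin{equation}\label{eq:fradelizi}
q(z)\gr e^{-m}\sup q.
\end{equation}
The density of a real log-concave variable $t$ with variance $\sigma^2>0$ is at most $1/\sigma$ (see \cite[Lemma 5.5]{LV}). So if $P(|t|\ls a)\gr\kappa>0$, then $\sigma\ls 2a/\kappa$. Chebyshev's inequality gives $|\E t|\ls a+\sigma/\sqrt{\kappa}$, and therefore
\begin{equation}\label{eq:L0L2}
\|t\|_2\ls 5a\kappa^{-3/2}.
\end{equation}
Thus convergence in probability and in $L_2$ coincide on any log-concave family. By a \emph{log-concave Hilbert space} we mean a closed subspace $H$ of $L_2(P)$ that is a log-concave family and consists of variables with mean zero.

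Every non-empty set $S$ of random variables has a least almost sure upper bound $\bigvee S$, with values in $(-\infty,\infty]$. It equals the supremum of a countable subset of $S$. For $S\subseteq H$ we set
\begin{equation*}
w(S):=\E\bigvee S\in[0,\infty].
\end{equation*}
This quantity is monotone in $S$, and it satisfies $w(S+t)=w(S)$ for $t\in H$ and $w(S-S)\ls w(S)+w(-S)$.

We say that a set $T$ of random variables is \emph{bounded somewhere} if there are an event $A$ with $P(A)>0$ and a number $a$ such that $|t|\ls a$ almost everywhere on $A$, for every $t\in T$. We say that $T$ is \emph{uniformly separable} if for every $\eps>0$ there is an event $C$ with $P(C)>1-\eps$ such that $T$ is separable for the pseudometric $\min\{1,\|s-t\|_{L_\infty(C)}\}$.

For Radon measures and Souslin spaces we refer to \cite[Chapters 6 and 7]{Bog2}. We need that Souslin sets are measurable for Radon measures, that compact subsets of Souslin spaces are metrisable, and that a Radon measure on $E$ is determined by the laws of the vectors $(f_1,\ldots,f_n)$ with $f_i\in E^*$.

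\subsection{Basic tools}

We use the solution of the Kannan--Lov\'asz--Simonovits conjecture only for Lipschitz functions.

\begin{theorem}[\cite{BKL}, \cite{SZ}, \cite{BK}; see also \cite{Mi}]\label{th:KLS}
There is an absolute constant $C_0$ such that
\begin{equation*}
\Var\varphi(X)\ls C_0\|\varphi\|_{\rm Lip}^2
\end{equation*}
for every $n$, every log-concave random vector $X$ in $\R^n$ with mean zero and identity covariance, and every Lipschitz function $\varphi:\R^n\to\R$.
\end{theorem}

The theorem applies to every finite orthonormal system in a log-concave Hilbert space $H$. We record two consequences.

\begin{lemma}\label{lem:sup}
Let $S\subseteq H$ be non-empty, with $\|t\|_2\ls\delta$ for all $t\in S$. Then either $\bigvee S=\infty$ almost surely, or $w(S)<\infty$ and $\Var\bigvee S\ls C_0\delta^2$.
\end{lemma}

\begin{proof}
Write $\bigvee S$ as the increasing limit of $M_n=\max\{t_1,\ldots,t_n\}$, where $t_i\in S$. As a function of an orthonormal basis of the span of $t_1,\ldots,t_n$, the variable $M_n$ is $\delta$-Lipschitz. Hence $\Var M_n\ls C_0\delta^2$. By monotone convergence, $\E M_n\to w(S)$. If $w(S)=\infty$, Chebyshev's inequality gives $M_n\to\infty$ in probability. Otherwise Fatou's lemma gives the variance bound.
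\end{proof}

\begin{lemma}\label{lem:bessel}
Let $(F_i)_{i\in I}$ be mutually orthogonal finite-dimensional subspaces of $H$. For each $i$, let $g_i$ be a $1$-Lipschitz function of an orthonormal basis of $F_i$, with $\E g_i=0$. Then for every $g\in L_2(P)$,
\begin{equation*}
\sum_{i\in I}(\E\, gg_i)^2\ls C_0\|g\|_2^2.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $I$ is finite. Put $c_i=\E\,gg_i$. The bases together form an orthonormal system, and $\sum c_ig_i$ is a function of this system with Lipschitz constant at most $(\sum c_i^2)^{1/2}$. Therefore
\begin{equation*}
\sum c_i^2=\E\Bigl(g\sum c_ig_i\Bigr)\ls\|g\|_2\Bigl(C_0\sum c_i^2\Bigr)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Our goal is to show that a convex family is uniformly separable as soon as it is bounded somewhere and separable in probability. We start with subsets of a log-concave Hilbert space $H$. The first lemma finds a piece of small oscillation in any such set.

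\begin{lemma}\label{lem:piece}
Let $S\subseteq H$ be non-empty, with $w(S)$ and $w(-S)$ finite, and let $\eps>0$. Then $S$ has a non-empty relatively open subset $S'$ with $w(S'-S')\ls\eps$.
\end{lemma}

\begin{proof}
Write $B(t,\delta)$ for the open ball in $H$. We first show that $w(S\cap B(t,\delta))\ls\eps/2$ for some $t\in S$ and some $\delta>0$.

Suppose not, and let $Z=\bigvee S$, which is almost surely finite. For $t\in S$ and $\delta>0$ we have
\begin{equation*}
Z-t\gr\bigvee\bigl((S\cap B(t,\delta))-t\bigr).
\end{equation*}
The right-hand side has mean greater than $\eps/2$, and by Lemma \ref{lem:sup} it has variance at most $C_0\delta^2$. Hence
\begin{equation*}
P(Z-t<\eps/4)\ls 16C_0\delta^2/\eps^2.
\end{equation*}
Letting $\delta\to0$, we get $t\ls Z-\eps/4$ almost surely, for every $t\in S$. This contradicts the minimality of $Z$.

We thus have a non-empty relatively open set $S_1\subseteq S$ with $w(S_1)\ls\eps/2$. The same argument applied to $-S_1$ gives a non-empty relatively open set $S'\subseteq S_1$ with $w(-S')\ls\eps/2$. Then $w(S'-S')\ls\eps$.
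\end{proof}

\begin{lemma}\label{lem:cover}
If in addition $S$ is separable, then $S$ is a countable union of sets $S_j$ with $w(S_j-S_j)\ls\eps$.
\end{lemma}

\begin{proof}
Call a subset of $S$ good if it is a countable union of such sets. Let $U$ be the union of all good relatively open subsets of $S$. By the Lindel\"of property, $U$ is good.

If $U\neq S$, apply Lemma \ref{lem:piece} to $S\setminus U$. We obtain an open set $O\subseteq H$ such that $(S\setminus U)\cap O$ is non-empty and good. Then $S\cap O$ is good, so $S\cap O\subseteq U$. This is a contradiction.
\end{proof}

Lemma \ref{lem:cover} controls each piece only in expectation. A second use of Lemma \ref{lem:sup} lets us control all the pieces on a single event.

\begin{theorem}\label{th:logconcave}
Let $T$ be a log-concave family that is bounded somewhere and separable in probability. Then $T$ is uniformly separable.
\end{theorem}

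\begin{proof}
By (\ref{eq:L0L2}), $T$ is bounded and separable in $L_2$. The set $S=\{t-\E t:t\in T\}$ lies in a log-concave Hilbert space, and it too is bounded somewhere, bounded in $L_2$ and separable. Lemma \ref{lem:sup} shows that $w(S)$ and $w(-S)$ are finite. Since $T\subseteq S+\R$, it is enough to treat $S$.

Fix $\eps>0$. For every integer $i\gr1$, use Lemma \ref{lem:cover} to write $S=\bigcup_{j\gr1}S_{ij}$ with $w(S_{ij}-S_{ij})\ls1/i$. Choose $\delta_{ij}>0$ so that $C_0i^2\delta_{ij}^2<\eps2^{-i-j}$, and set
\begin{equation*}
Z_{ij}:=\bigvee\bigl\{s-t:\ s,t\in S_{ij},\ \|s-t\|_2\ls\delta_{ij}\bigr\}.
\end{equation*}
Then $\E Z_{ij}\ls1/i$ and $\Var Z_{ij}\ls C_0\delta_{ij}^2$, so $P(Z_{ij}>2/i)<\eps2^{-i-j}$. It follows that the event
\begin{equation*}
C:=\bigcap_{i,j}\{Z_{ij}\ls2/i\}
\end{equation*}
has probability greater than $1-\eps$.

Let $D_{ij}$ be a countable $L_2$-dense subset of $S_{ij}$. Given $t\in S$ and $i\gr1$, choose $j$ with $t\in S_{ij}$, and then $s\in D_{ij}$ with $\|s-t\|_2\ls\delta_{ij}$. We have $|s-t|\ls Z_{ij}$ almost surely, so $\|s-t\|_{L_\infty(C)}\ls2/i$. Hence $\bigcup_{i,j}D_{ij}$ is dense in $S$ in the sense of $L_\infty(C)$.
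\end{proof}

\medskip

Lemma \ref{lem:sup} is not available for general convex families, so we reduce them to log-concave ones. In a fixed dimension this is done by the standard device of passing from a convex function to its perspective. The point of the next proposition is that the construction does not degenerate as the dimension grows.

\begin{proposition}\label{prop:projective}
Let $(\xi_k)_{k\gr1}$ be a convex sequence of random variables. There is a log-concave sequence $(\rho,\eta_1,\eta_2,\ldots)$ on a probability space $(\Omega',Q)$ such that $\rho>0$, $L:=\E_Q\,\rho^{-1}<\infty$, and the law of $(\eta_k/\rho)_{k\gr1}$ under the probability measure $(L\rho)^{-1}Q$ is the law of $(\xi_k)_{k\gr1}$.
\end{proposition}

\begin{proof}
If all the $\xi_k$ are constant, take $\rho=1$ and $\eta_k=\xi_k$. Otherwise we may assume that $\xi_1$ is not constant, so that its law has no atoms.

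\smallskip
\noindent\emph{Step 1: finitely many variables.} Fix $n$ and write $(\xi_1,\ldots,\xi_n)=A\zeta+v$. Here $A$ is a linear map, $v\in\R^n$, and $\zeta$ is a random vector in $\R^m$, $m\gr1$, with density $V^{-m}$ for a convex function $V$.

We claim that $\inf V>0$. Choose a ball $B$ on which $V\ls M$ for some $M$, and suppose that $\inf V=0$. For each $\lambda\in(0,1)$ pick $x$ with $V(x)\ls\lambda M$. Then $V\ls2\lambda M$ on $(1-\lambda)x+\lambda B$. So the volume of $\{V\ls\tau\}$ is at least $c\tau^m$ for all small $\tau$, with $c>0$. This makes
\begin{equation*}
\int V^{-m}=m\int_0^\infty|\{V\ls\tau\}|\,\tau^{-m-1}\,d\tau
\end{equation*}
infinite, which is impossible.

The function $\psi(u,y)=\exp(-uV(y/u))$ is log-concave on $(0,\infty)\times\R^m$. The substitution $y=ux$ gives $\int\psi=m!\int V^{-m-1}$, which is finite by the claim. For every bounded Borel function $F$ it also gives
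\begin{equation*}
\iint F(y/u)\,\frac{\psi(u,y)}{u}\,dy\,du=(m-1)!\int F(x)V(x)^{-m}\,dx.
\end{equation*}
Take a random vector $(\rho,Y)$ with density proportional to $\psi$, and multiply it by a constant so that $\E\rho=1$. Put $(\eta_1,\ldots,\eta_n)=AY+\rho v$ and $\eta_k=0$ for $k>n$.

Let $Q_n$ be the law of $(\rho,\eta_1,\eta_2,\ldots)$, and from now on regard $\rho$ and $\eta_k$ as coordinates on the space of sequences. Set
\begin{equation*}
L_n:=\E_{Q_n}\rho^{-1},\qquad P_n:=(L_n\rho)^{-1}Q_n.
\end{equation*}
Then $Q_n$ is log-concave, and under $P_n$ the vector $(\eta_k/\rho)_{k\ls n}$ has the law of $(\xi_k)_{k\ls n}$.

\smallskip
\noindent\emph{Step 2: a bound that is uniform in $n$.} We show that
\begin{equation}\label{eq:uniform}
\lim_{u\to0}\ \sup_n P_n(\rho\ls u)=0.
\end{equation}
Under $Q_n$ the pair $(\rho,\eta_1)$ has a log-concave density $q$ on $\R^2$. Denote its barycentre by $(1,z)$. For $N\gr2$ and $0<u\ls1/(2N)$, put $\lambda=\lambda(u)=(N-1)u/(1-u)$, so that $\lambda\ls1/2$, and define
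\begin{equation*}
\Psi(u,y):=(1-\lambda)(u,y)+\lambda(1,z)=\bigl(Nu,\,(1-\lambda)y+\lambda z\bigr).
\end{equation*}
The map $\Psi$ is injective and has Jacobian $N(1-\lambda)\gr N/2$. By log-concavity and (\ref{eq:fradelizi}), $q\circ\Psi\gr e^{-2}q$. Under $P_n$ the density of $(\rho,\eta_1)$ is $q(u,y)/(L_nu)$. Consequently
\begin{equation}\label{eq:push}
P_n\bigl((\rho,\eta_1)\in D\bigr)\ls2e^2\,P_n\bigl((\rho,\eta_1)\in\Psi(D)\bigr)
\end{equation}
for every Borel set $D\subseteq(0,1/(2N)]\times\R$.

If $(u',y')=\Psi(u,y)$, then
\begin{equation*}
\frac{y'}{u'}-z=\frac{1-\lambda}{N}\Bigl(\frac yu-z\Bigr).
\end{equation*}
We apply (\ref{eq:push}) with $D=\{0<u\ls1/(2N),\ |y|\ls bu\}$, and recall that $\eta_1/\rho$ has the law of $\xi_1$ under $P_n$. This gives
\begin{equation*}
P_n\Bigl(\rho\ls\frac1{2N}\Bigr)\ls P(|\xi_1|>b)+2e^2\sup_{x\in\R}P\Bigl(|\xi_1-x|\ls\frac{b+|x|}{N}\Bigr).
\end{equation*}
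The right-hand side does not depend on $n$. For fixed $b$, the supremum tends to $0$ as $N\to\infty$. Indeed, for large $|x|$ the event forces $|\xi_1|\gr(|x|-b)/2$, while for bounded $|x|$ it places $\xi_1$ in a short interval, and $\xi_1$ has no atoms. Letting $N\to\infty$ and then $b\to\infty$ proves (\ref{eq:uniform}).

\smallskip
\noindent\emph{Step 3: the limit.} Choose $u_0>0$ with $P_n(\rho\ls u_0)\ls1/2$ for all $n$. Then $1/2\ls P_n(\rho>u_0)\ls1/(L_nu_0)$, so $L_n\ls L_*:=2/u_0$. For $k\ls n$ and $a,b>0$ we have $Q_n(\rho>a)\ls1/a$ and
\begin{equation*}
Q_n(|\eta_k|>ab)\ls\frac1a+L_*\,a\,P(|\xi_k|>b).
\end{equation*}
Hence $(Q_n)$ is tight, and a subsequence converges weakly to a log-concave measure $Q$. Since $Q_n(\rho<u)\ls L_*u$ for all $u>0$, we have $\rho>0$ almost surely under $Q$.

By (\ref{eq:uniform}), the quantity $\E_{Q_n}(\rho^{-1}{\bf 1}_{\{\rho\ls u\}})=L_nP_n(\rho\ls u)$ tends to $0$ with $u$, uniformly in $n$. So for every bounded continuous $F$ on $\R^k$ we may pass to the limit, along the subsequence, in
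\begin{equation*}
\E_{Q_n}\bigl[\rho^{-1}F(\eta_1/\rho,\ldots,\eta_k/\rho)\bigr]=\E_{Q_n}[\rho^{-1}]\;\E F(\xi_1,\ldots,\xi_k).
\end{equation*}
The resulting identity is the assertion of the proposition.
\end{proof}

\begin{corollary}\label{cor:convex}
Theorem \ref{th:logconcave} holds for convex families as well.
\end{corollary}

\begin{proof}
Let $\xi=(\xi_k)$ be a sequence in $T$ that is dense in probability. Every $t\in T$ is an almost sure limit of terms of this sequence. In particular $t=\Phi_t(\xi)$, where $\Phi_t$ is a Borel function on $\R^{\mathbb N}$ given by a limit of coordinates.

Take $\rho$, $\eta_k$ and $Q$ from Proposition \ref{prop:projective}, and put $\xi'=(\eta_k/\rho)_k$ and $P'=(L\rho)^{-1}Q$. The measures $P'$ and $Q$ are equivalent. Each variable $\rho\,\Phi_t(\xi')$ is therefore a $Q$-almost sure limit of terms of $(\eta_k)$. So
\begin{equation*}
T':=\{\rho\,\Phi_t(\xi'):t\in T\}
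\end{equation*}
is log-concave and separable in probability under $Q$. Since $T$ is bounded somewhere, the event $\{\sup_k|\xi'_k|\ls a,\ \rho\ls a\}$ has positive probability for large $a$. On this event the elements of $T'$ are bounded by $a^2$.

By Theorem \ref{th:logconcave} and the equivalence of $P'$ and $Q$, there is an event $C'$ with $P'(C')>1-\eps$ such that $T'$ is separable in $L_\infty(C')$. We may also assume that $\rho$ is bounded away from zero on $C'$. Then $\{\Phi_t(\xi'):t\in T\}$ is separable in $L_\infty(C')$.

It remains to return to the original probability space. The image of $P'|_{C'}$ under $\xi'$ has a density $\theta\ls1$ with respect to the law of $\xi$. Put $C=\{\theta(\xi)>0\}$. Then $P(C)\gr\E\,\theta(\xi)>1-\eps$, and $\|\Phi(\xi)\|_{L_\infty(C)}=\|\Phi(\xi')\|_{L_\infty(C')}$ for every Borel function $\Phi$. Hence $T$ is separable in $L_\infty(C)$.
\end{proof}

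\medskip

\noindent{\bf Proof of Theorem \ref{th:main}.} Assume (iii). Choose a compact set $K$ with $\mu(K)>0$, and put
\begin{equation}\label{def:T}
p_K(f):=\sup_{x\in K}|f(x)|,\qquad T:=\{f\in E^*:p_K(f)\ls1\}.
\end{equation}
The family $T$ is convex, bounded somewhere and separable in probability. Let $\eps\in(0,1)$. By Corollary \ref{cor:convex} there are a measurable set $C$ with $\mu(C)>1-\eps$ and a countable set $T_0\subseteq T$ that is dense in $T$ in the sense of $L_\infty(C)$.

Choose a compact set $K_1\subseteq C$ with $\mu(K_1)>1-\eps$, and let $K_2$ be the support of $\mu|_{K_1}$. Since $\mu$ is Radon, $\mu(K_2)=\mu(K_1)$, and every non-empty relatively open subset of $K_2$ has positive measure. By continuity,
\begin{equation*}
\sup_{x\in K_2}|f(x)-g(x)|\ls\|f-g\|_{L_\infty(C)}\qquad(f,g\in E^*).
\end{equation*}
So every element of $T$ is a uniform limit on $K_2$ of elements of $T_0$. Every functional in $E^*$ is a multiple of one in $T$, and hence $T_0$ separates the points of $K_2$. The compact set $K_2$ therefore embeds in $\R^{T_0}$ and is metrisable. This proves (i).

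The other implications are standard. If (i) holds, there are metrisable compact sets $K_j$ with $\mu(K_j)\to1$. The spaces $C(K_j)$ are separable, which gives (iii). The linear span of $\bigcup_jK_j$ is a countable union of continuous images of compact metric spaces, which gives (ii). Finally, (ii) implies (i) by inner regularity, because compact subsets of a Souslin space are metrisable. \hfill$\square$

\section{Further remarks}

We now drop the separability assumption. A Gaussian Hilbert space is an orthogonal sum of independent lines. This fails for log-concave spaces already in dimension two, as the uniform measure on a disc shows. It becomes true if lines are replaced by separable subspaces. Below, $\sigma(G)$ denotes the completed $\sigma$-algebra generated by $G$, and subspaces are called independent when their $\sigma$-algebras are.

\begin{proposition}\label{prop:product}
Every log-concave Hilbert space is an orthogonal sum $H=\bigoplus_{\gamma\in\Gamma}H_\gamma$ of mutually independent, non-zero, separable closed subspaces.
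\end{proposition}

\begin{proof}
We first show that for each $g\in L_2(P)$ there is a separable closed subspace $H_g\subseteq H$ with
\begin{equation}\label{eq:Hg}
\E\bigl(g\,|\,\sigma(H\ominus H_g)\bigr)=\E g.
\end{equation}
Take a maximal family $(F_i)$ of mutually orthogonal finite-dimensional subspaces for which $\E(g\,|\,\sigma(F_i))$ is not constant. Lipschitz functions are dense in $L_2(\sigma(F_i))$, so we can choose $g_i$ as in Lemma \ref{lem:bessel} with $\E\,gg_i\neq0$. By that lemma the family is countable. Let $H_g$ be its closed span. By maximality, $\E(g\,|\,\sigma(F))$ is constant for every finite-dimensional $F\subseteq H\ominus H_g$, and (\ref{eq:Hg}) follows.

Call a closed subspace $G$ \emph{detached} in $H$ if it is independent of $H\ominus G$. We next show that if $H\neq\{0\}$, then $H$ has a non-zero separable detached subspace. Start with a line $G_0$. Given a separable $G_k$, let $G_{k+1}$ be the closed span of $G_k$ and of the spaces $H_g$, where $g$ runs through a countable dense subset of $L_2(\sigma(G_k))$. By (\ref{eq:Hg}), $G_k$ is independent of $H\ominus G_{k+1}$. Let $G$ be the closure of $\bigcup_kG_k$. Then $H\ominus G$ is independent of every $G_k$, and hence of $G$.

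Finally, take a maximal family $(H_\gamma)$ of mutually orthogonal non-zero separable detached subspaces, and let $H'$ be the orthogonal complement of their sum. Each $H_\gamma$ is independent of the span of $H'$ and all the others. So the spaces $H_\gamma$ together with $H'$ are mutually independent. Suppose that $H'\neq\{0\}$, and choose a non-zero separable $G$ that is detached in $H'$. Then $G$, $H'\ominus G$ and $H\ominus H'$ are mutually independent, so $G$ is detached in $H$. This contradicts maximality.
\end{proof}

To turn the summands into measures on $E$, we use a standard extension argument.

\begin{lemma}\label{lem:radon}
Let $K\subseteq E$ be compact and absolutely convex, and let $Z\gr0$ be a finite random variable. Let $J$ be a linear map from $E^*$ to random variables such that $|Jf|\ls Z\,p_K(f)$ almost surely, for each $f$. Then there is a Radon probability measure on $E$ under which $(f)_{f\in E^*}$ has the same finite-dimensional distributions as $(Jf)_{f\in E^*}$. If $Z$ is bounded, this measure has compact support.
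\end{lemma}

\begin{proof}
For $m\gr1$ let $\Omega_m=\{m-1\ls Z<m\}$. Consider a map $u=(f_1,\ldots,f_n):E\to\R^n$. Applying the hypothesis to rational combinations of the $f_i$, we see that $(Jf_1,\ldots,Jf_n)$ lies in the compact convex set $u(mK)$ almost everywhere on $\Omega_m$. Hence
\begin{equation*}
F(f_1,\ldots,f_n)\longmapsto\E\bigl[F(Jf_1,\ldots,Jf_n){\bf 1}_{\Omega_m}\bigr],\qquad F\in C(\R^n),
\end{equation*}
is a well-defined positive linear functional on a unital subalgebra of $C(mK)$ that separates points. By the Stone--Weierstrass and Riesz theorems, it is given by a Radon measure on $mK$ of mass $P(\Omega_m)$. The sum of these measures has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:structure}.} Let $K$ be a compact set with $\mu(K)>0$. If $E$ is quasi-complete, we take $K$ absolutely convex. Define $T$ by (\ref{def:T}). By (\ref{eq:L0L2}), $M:=\sup_{f\in T}\|f\|_2$ is finite. The set $S=\{f-\E f:f\in T\}$ is symmetric, is bounded somewhere, and spans a dense subspace of $H(\mu)$. By Lemma \ref{lem:sup}, $Z:=\bigvee S$ is integrable.

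Decompose $H(\mu)$ as in Proposition \ref{prop:product}. For $\Delta\subseteq\Gamma$, let $\Pi_\Delta$ be the orthogonal projection onto $H_\Delta:=\bigoplus_{\gamma\in\Delta}H_\gamma$. By independence, $\Pi_\Delta t=\E(t\,|\,\sigma(H_\Delta))$ for all $t\in H(\mu)$. The variable $Z$ is the supremum of countably many elements of $S$, so it is $\sigma(H_{\Gamma_1})$-measurable for some countable set $\Gamma_1\subseteq\Gamma$. Put $\Gamma_2=\Gamma\setminus\Gamma_1$. Taking conditional expectations in $|t|\ls Z$, we obtain
\begin{equation}\label{eq:bounded}
|\Pi_{\Gamma_1}t|\ls Z\quad\hbox{and}\quad|\Pi_\Delta t|\ls\E Z\qquad(t\in S,\ \Delta\subseteq\Gamma_2).
\end{equation}

To prove (a), note that by (\ref{eq:L0L2}) condition (iii) of Theorem \ref{th:main} holds exactly when $H(\mu)$ is separable. In that case $H(\mu)$ contains no uncountable orthogonal family of non-zero elements. Otherwise $\Gamma_2$ is uncountable, and for each $\gamma\in\Gamma_2$ we can choose $t_\gamma\in S$ with $\Pi_{\{\gamma\}}t_\gamma\neq0$. These projections are independent, and they are bounded by (\ref{eq:bounded}).

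To prove (b), define
\begin{equation*}
J_1f:=\E f+\Pi_{\Gamma_1}(f-\E f),\qquad J_2f:=\Pi_{\Gamma_2}(f-\E f).
\end{equation*}
By (\ref{eq:bounded}) and homogeneity, $|J_1f|\ls(M+Z)\,p_K(f)$ and $|J_2f|\ls(\E Z)\,p_K(f)$. Lemma \ref{lem:radon} gives corresponding Radon measures $\mu_1$ and $\mu_2$. Both are log-concave, and $\mu_2$ has compact support. Since $H_{\Gamma_1}$ is separable, $\mu_1$ satisfies (iii). The ranges of $J_1$ and $J_2$ are independent and $J_1f+J_2f=f$. So the Radon measures $\mu_1*\mu_2$ and $\mu$ have the same finite-dimensional distributions, and they coincide. \hfill$\square$

\bigskip

We close with the consequences for sample paths. First, a convex process $T$ that is bounded somewhere and separable in probability has a natural modification in the sense of \cite{Ts}. That is, it has a version whose paths are continuous for some separable metric on $T$. To see this, take events $C_k$ with $P(C_k)\to1$ from Corollary \ref{cor:convex}, and set
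\begin{equation*}
d(s,t):=\sum_k2^{-k}\min\{1,\|s-t\|_{L_\infty(C_k)}\}.
\end{equation*}
The space $(T,d)$ is separable. Almost every path is uniformly continuous on a countable dense subset, and the continuous extensions of these paths form a version of the process.

Second, we have log-concave versions of the theorems of It\^o--Nisio \cite{IN} and Belyaev \cite{Bel}.

\begin{proposition}\label{prop:oscillation}
Let $(\xi_u)_{u\in U}$ be a log-concave process on a separable metric space, continuous in probability. Let $U_0\subseteq U$ be countable and dense, and put
\begin{equation*}
W(x):=\lim_{r\to0}\ \sup\{\xi_u-\xi_v:\ u,v\in U_0\cap B(x,r)\}.
\end{equation*}
\begin{itemize}
\item[\rm (a)] There is a non-random function $\alpha:U\to[0,\infty]$ such that, almost surely, $W(x)=\alpha(x)$ for all $x\in U$.
\item[\rm (b)] If $U=\R^d$ and the process is stationary, then either it has a continuous version, or it is almost surely unbounded on every non-empty open set.
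\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{eq:L0L2}) the process is continuous in $L_2$, so we may assume that it is centred. For a non-empty set $O$ in a countable base of $U$, let
\begin{equation*}
W_O:=\lim_{\delta\to0}\ \sup\{\xi_u-\xi_v:\ u,v\in U_0\cap O,\ \|\xi_u-\xi_v\|_2\ls\delta\}.
\end{equation*}
By Lemma \ref{lem:sup}, $W_O$ is almost surely constant. Continuity in $L_2$ gives $W(x)\ls W_O$ for $x\in O$. On the other hand, $W_O$ is at most the oscillation of the path on $U_0\cap O$. Therefore $W(x)=\inf_{O\ni x}W_O$, which proves (a).

For (b), note that suprema over open sets do not depend on the choice of $U_0$, up to null sets. So stationarity makes $\alpha$ constant. If $\alpha=\infty$, the second alternative holds.

Suppose that $\alpha<\infty$. Then, for some ball $B$, the paths are bounded on $U_0\cap B$ with positive probability. By Lemma \ref{lem:sup}, the set $S=\{\xi_u:u\in B\}$ has $w(S)$ and $w(-S)$ finite. For each $\eps>0$, Lemma \ref{lem:piece} and continuity in $L_2$ give a non-empty open subset of $B$ on which the expected oscillation is at most $\eps$. Hence $\alpha=0$. Almost every path then extends continuously from $U_0$ to $\R^d$, and these extensions form a version of the process.
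\end{proof}

Part (a) does not extend to convex processes. Let $g_0,g_1,\ldots$ be independent standard Gaussian variables, and set $\xi_k=g_k/(|g_0|\sqrt{\log k})$ for $k\gr2$ and $\xi_\infty=0$. This process has Cauchy finite-dimensional distributions, so it is convex, and it is continuous in probability. Its oscillation at $\infty$ is $2\sqrt2/|g_0|$, which is random. This is why the proof of Theorem \ref{th:main} passes through Proposition \ref{prop:projective}.

\end{document}
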